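# Convex data and exact recovery in non-local total variation denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the non-local $TV$–$L^1$ model of Bessas and Stefani for the indicator function of any convex body, for a class of kernels containing all anisotropic fractional kernels. The non-local Cheeger set is unique and convex. For every fidelity parameter above the Cheeger constant, the solution is unique and is the indicator function of a convex body. We compute the exact threshold at which the datum is recovered, and we characterize calibrable convex bodies by their non-local curvature. For non-convex data and radial kernels we find the optimal Hölder regularity of the boundary that guarantees exact recovery.

## 1. Introduction

Throughout, $K:\mathbb R^n\to[0,\infty]$ is a Borel kernel such that

**(K1)** $K$ is even and $\int(1\wedge|z|)K(z)\,dz<\infty$.

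Let $w\in L^\infty(\mathbb R^n)$ with $\operatorname{ess\,inf}w>0$, and let $\nu=w\,dx$. Given a set $E$ and $\Lambda>0$, a *solution with datum $E$* is a minimizer in $L^1_{\rm loc}(\mathbb R^n)$ of
$$
\frac12\iint|u(x)-u(y)|K(x-y)\,dx\,dy+\Lambda\int|u-\chi_E|\,d\nu .\tag{1}
$$
The $K$-perimeter is $P(U)=\int_U\int_{U^c}K(y-x)\,dy\,dx$. A *convex body* is a compact convex set with non-empty interior. The Cheeger constant of a convex body $C$ is
$$
h=h(C)=\inf\{P(U)/\nu(U):U\subset C,\ |U|>0\}.
$$
The minimizers are the *Cheeger sets* of $C$, and $C$ is *calibrable* if it is one of them. Uniqueness and convexity of minimizers are understood up to null sets.

### Previous results

Bessas and Stefani [BS] extended the results of Bessas [B] for the fractional kernel $|z|^{-n-s}$. They consider radial non-integrable kernels satisfying (K1) for which $|z|K(z)$ is radially non-increasing. Their main conclusions on solutions with datum a set are the following.

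* For a convex body $C$, the solution is unique for all $\Lambda$ outside an unspecified countable set [BS, Theorem 5.13].
* If $K$ is also doubling, the solution is $0$ for $\Lambda<h$. For $\Lambda=h$, the non-trivial level sets of solutions are Cheeger sets. For $\Lambda>h$, the solution is identified only when $C$ is assumed calibrable [BS, Theorem 6.8].
* If $K>0$, a set with compact $C^{1,1}$ boundary is recovered exactly for large $\Lambda$ [BS, Theorem 6.1].

The fractional Cheeger problem was introduced in [BLP]. For integrable kernels, a curvature bound is known to be necessary for calibrability [MRT]. The fractional mean curvature flow preserves convexity [CNR].

For the classical perimeter, the convex case is fully understood by work of Alter, Caselles, Chambolle and Novaga [ACC, CCN, AC]; see [GPS] for recent refinements. To my knowledge, convexity and uniqueness of non-local Cheeger sets in general convex bodies were not known, even for the fractional kernel in the plane. The same is true of the sufficiency of a curvature bound for calibrability.

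### New results

We use two further assumptions.

**(K2)** For each $\theta\in S^{n-1}$, the function $r\mapsto r^{n-1}K(r\theta)$ is non-increasing on $(0,\infty)$.

**(K3)** $K\notin L^1(\mathbb R^n)$, and $K>0$ a.e. in some ball $B_{r_0}$ centered at the origin.

In the plane, (K1)–(K3) follow from the assumptions of [BS] listed above. In every dimension they hold for $a(z/|z|)|z|^{-n-s}$, where $0<s<1$ and $a$ is even, positive and integrable. They also hold for truncations of these kernels to balls, and for $|z|^{-n}\chi_{B_1}$.

The non-local mean curvature of a convex body $A$ at $x\in\partial A$ is
$$
H_A(x)=\int_{\{z:\ x+z\notin A,\ x-z\notin A\}}K(z)\,dz\in[0,\infty].
$$
The set of $z$ with both $x\pm z\in A$ lies in a hyperplane. So $H_A(x)$ equals the usual principal value of $\int(\chi_{A^c}-\chi_A)(y)K(y-x)\,dy$.

**Theorem A.** *Assume (K1)–(K3). Let $C$ be a convex body, and let $w$ be continuous and concave on $C$, for instance $w\equiv1$.*

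1. *We have $h>0$. The body $C$ has exactly one Cheeger set $U_h$, and it is a convex body.*
2. *The set of solutions with datum $C$ is*
$$
\{0\}\ \text{ if }\Lambda<h,\qquad\{t\chi_{U_h}:0\le t\le1\}\ \text{ if }\Lambda=h,\qquad\{\chi_{U_\Lambda}\}\ \text{ if }\Lambda>h.
$$
*For every $\Lambda\ge h$, the set $U_\Lambda$ is the largest convex body $A\subset C$ with $H_A\le\Lambda w$ on $\partial A$.*
3. *The function $\chi_C$ is a solution if and only if*
$$
\Lambda\ge\max\Big\{\frac{P(C)}{\nu(C)},\ \sup_{\partial C}\frac{H_C}{w}\Big\}.
$$
4. *The body $C$ is calibrable if and only if $H_C\le\dfrac{P(C)}{\nu(C)}\,w$ on $\partial C$.*

Thus the countable exceptional set of [BS] is the single point $h$, and the calibrability assumption is removed.

Theorem A asks for a concave weight and, when $n\geq3$, for the exponent $n-1$ in place of $1$. Section 7 shows that concavity cannot be dropped and that the exponent cannot be lowered. The second of these facts is proved with a non-constant concave weight. I do not determine the optimal exponent for $w\equiv1$.

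The next theorem strengthens [BS, Theorem 6.1]. It needs no monotonicity, positivity or non-integrability of $K$, and no concavity of $w$.

**Theorem B.** *Assume (K1), and let $0<\alpha\le1$.*

1. *Suppose $K\le\bar K$, where $\bar K$ is radial and $\int(1\wedge|z|^\alpha)\bar K\,dz<\infty$. If $E$ is an open set of class $C^{1,\alpha}$ with compact boundary, then $\chi_E$ is the unique solution with datum $E$ for all large $\Lambda$.*
2. *Suppose $n\ge2$, $K$ is radial and $\int(1\wedge|z|^\alpha)K\,dz=\infty$. Then there is a convex body $E$ of class $C^{1,\alpha}$ such that $\chi_E$ is not a solution with datum $E$ for any $\Lambda$.*

For the fractional kernel and $n\geq2$, all bounded $C^{1,\alpha}$ sets are therefore recovered if and only if $\alpha>s$.

**Corollary C.** *Assume (K1)–(K3) and $w\equiv1$. Let $C,C_0,C_1$ be convex bodies.*

1. *For each $m\in[|U_h|,|C|]$, exactly one subset of $C$ of volume $m$ has least $K$-perimeter, and it is convex.*
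2. *For $0<t<1$ we have $h((1-t)C_0+tC_1)\le(1-t)h(C_0)+t\,h(C_1)$. If $K$ is homogeneous of degree $-n-s$, then*
$$
h(C_0+C_1)^{-1/s}\ge h(C_0)^{-1/s}+h(C_1)^{-1/s}.
$$

### Method

As in the local theory [ACC], we obtain the minimizers as sublevel sets of one convex function, which is a limit of solutions of regularized equations. The key step is Lemma 2. It gives a regularization of the non-local $1$-Laplacian to which the convex envelope method of Alvarez, Lasry and Lions [ALL] applies. Its proof uses the superadditivity of radial functions, familiar from dual Brunn–Minkowski theory.

Minkowski interpolation between Cheeger sets comes from [CCN, AC]. We combine it with a perturbation of the potential, which avoids all regularity theory. Calibrations built from foliations, as in Lemma 4 and Section 6, are due to Cabré [C] and Pagliari [P]; see also [CMP].

## 2. Preliminaries

### Reduction to sets

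The coarea formula [BS, Lemma 2.8] says that the first term of (1) equals $\int_{\mathbb R}P(\{u>t\})\,dt$. The second term equals $\Lambda\int_{\mathbb R}\nu(\{u>t\}\triangle\{\chi_E>t\})\,dt$. Put
$$
G(U)=P(U)+\Lambda\nu(U\triangle E).
$$
Suppose $G$ attains a finite minimum. Then $u$ is a solution if and only if $0\le u\le1$ and $\{u>t\}$ minimizes $G$ for a.e. $t\in(0,1)$.

### The perimeter

By Fatou's lemma, $P$ is lower semicontinuous under convergence in measure. Moreover
$$
P(U)=\frac12\int|U\triangle(U+z)|\,K(z)\,dz,\qquad|U\triangle(U+z)|\le\min\{2|U|,\,|z|\operatorname{Per}(U)\},\tag{2}
$$
where $\operatorname{Per}$ is the classical perimeter. Hence bounded convex sets have finite $K$-perimeter. Also, $P(U_i)\to0$ whenever $|U_i|\to0$ and $\operatorname{Per}(U_i)$ is bounded.

For $j\in\mathbb N$ put
$$
K_j(z)=\min\{K(z),\,j|z|^{1-n}\},\qquad m_j=\int K_j<\infty,\qquad I_j(U,V)=\int_U\int_VK_j(y-x)\,dy\,dx.
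$$
The kernels $K_j$ are even and increase to $K$. They satisfy (K2) if $K$ does. For $|U|<\infty$, the $K_j$-perimeter is $P_j(U)=m_j|U|-I_j(U,U)$. Thus $P(U)/|U|\ge m_j-\sup_{|V|=|U|}\int_VK_j$ for every $j$. It follows that
$$
K\notin L^1\quad\Longrightarrow\quad P(U)/|U|\to\infty\ \text{ as }|U|\to0^+.\tag{3}
$$

For a convex body $A$ and $x\in\mathbb R^n$, put
$$
H^j_A(x)=m_j-2\int_AK_j(y-x)\,dy.
$$
This is continuous in $x$ and non-increasing in $A$. For $x\in\partial A$ it is the curvature associated with $K_j$, so $0\le H^j_A(x)\uparrow H_A(x)$.

We use standard facts on convex sets [S]. A bounded sequence of compact convex sets has a subsequence converging in Hausdorff distance, and hence in measure. Every compact subset of the interior of the limit lies in the interior of all but finitely many terms of that subsequence.

**Lemma 1.** *For any even kernel, if $|U|<\infty$ and $A$ is convex, then $P(U\cap A)\le P(U)$.*

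*Proof.* Fix $z\ne0$ and let $\Sigma=\{x:0\le x\cdot z<|z|^2\}$. For a.e. $x\in\Sigma$, the set $\{i\in\mathbb Z:x+iz\in U\}$ is finite. Let $N_U(x)$ be the number of its maximal blocks of consecutive integers. Then $|U\triangle(U+z)|=2\int_\Sigma N_U\,dx$. Intersecting with an interval of integers does not increase the number of blocks, so $N_{U\cap A}\le N_U$. Now use (2). ∎

### The key inequality

Let $a_j(t)=\max\{-1,\min\{1,jt\}\}$, with $a_j(+\infty)=1$. For a Borel function $u:\mathbb R^n\to(-\infty,+\infty]$ and a point $x$ with $u(x)<\infty$, define
$$
L_ju(x)=\int a_j\Big(\frac{u(x+z)-u(x)}{|z|}\Big)K_j(z)\,dz .
$$

**Lemma 2.** *Assume (K2). Let $\psi,\psi_1,\dots,\psi_N:\mathbb R^n\to(-\infty,+\infty]$ be convex, lower semicontinuous, and equal to $+\infty$ outside a bounded set. Let $\lambda_i>0$ with $\sum\lambda_i=1$, and suppose that*
$$
\psi\Big(\sum\lambda_iy_i\Big)\le\sum\lambda_i\psi_i(y_i)\qquad\text{for all }y_1,\dots,y_N .
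$$
*If $x=\sum\lambda_ix_i$ and $\psi(x)=\sum\lambda_i\psi_i(x_i)<\infty$, then*
$$
L_j\psi(x)\le\sum\lambda_iL_j\psi_i(x_i).
$$

*Proof.* For $\theta\in S^{n-1}$ and $p\in\mathbb R$, the set $\{r\ge0:\psi(x+r\theta)\le\psi(x)+pr\}$ is a compact interval $[0,\rho(\theta,p)]$. Define $\rho_i(\theta,p)$ in the same way from $\psi_i$ and $x_i$. For $r=\sum\lambda_i\rho_i$ we have
$$
\psi(x+r\theta)\le\sum\lambda_i\psi_i(x_i+\rho_i\theta)\le\psi(x)+pr .
$$
Hence $\rho\ge\sum\lambda_i\rho_i$.

Note that $a_j(t)=1-j\int_{-1/j}^{1/j}\mathbf 1_{\{t\le p\}}\,dp$. Polar coordinates therefore give
$$
L_j\psi(x)=m_j-j\int_{-1/j}^{1/j}\int_{S^{n-1}}\Gamma_\theta\big(\rho(\theta,p)\big)\,d\theta\,dp,\qquad\Gamma_\theta(\rho)=\int_0^\rho r^{n-1}K_j(r\theta)\,dr .
$$
The same formula holds for $L_j\psi_i(x_i)$, with $\rho_i$ in place of $\rho$. The function $\Gamma_\theta$ is non-decreasing, and it is concave by (K2). So $\Gamma_\theta(\rho)\ge\sum\lambda_i\Gamma_\theta(\rho_i)$, and the claim follows. ∎

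If $\psi=0$ on a convex body $A$ and $\psi=+\infty$ elsewhere, then $H_A^j=2L_j\psi-m_j$ on $A$. So, under (K2), for convex bodies $A_i$ and points $x_i\in A_i$,
$$
H^j_{\sum\lambda_iA_i}\Big(\sum\lambda_ix_i\Big)\le\sum\lambda_iH^j_{A_i}(x_i).\tag{4}
$$
In particular, $H^j_A$ is convex on $A$.

## 3. Curvature and energy of convex bodies

In Sections 3 and 4, $C$ is a convex body and $\varphi:C\to\mathbb R$ is continuous and convex. We study
$$
J(U)=P(U)+\int_U\varphi\,dx,\qquad U\subset C .
$$
Call a convex body $A\subset C$ *admissible* if $H_A+\varphi\le0$ on $\partial A$.

**Lemma 3.** *Let $A\subset C$ be a convex body.*

(a) *If $J(A)\le J(A')$ for all convex $A'\subset A$, then $H_A+\varphi\le0$ at every extreme point of $A$.*

(b) *Assume (K2). If $H_A+\varphi\le0$ at every extreme point of $A$, then $A$ is admissible.*

*Proof.* (a) Let $x$ be an extreme point. For small $\delta>0$, put $A'=\operatorname{conv}(A\setminus B_\delta(x))$, where the ball is open. This set is compact and does not contain $x$. Hence $D=A\setminus A'$ has positive measure, and $D\subset B_\delta(x)$. Lemma 1, applied to the kernel $K-K_j$, gives
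$$
P(A)-P(A')\ge P_j(A)-P_j(A')=\int_DH^j_A\,dy+I_j(D,D).
$$
Thus $\int_D(H_A^j+\varphi)\,dy\le0$. Divide by $|D|$, let $\delta\to0$, and then let $j\to\infty$.

(b) By (4), the function $H^j_A+\varphi$ is convex on $A$. It is non-positive at the extreme points, and every point of $A$ is a convex combination of extreme points. So it is non-positive on $A$. Let $j\to\infty$. ∎

**Lemma 4.** *Let $A\subset B\subset C$ be convex bodies. Put $A_t=(1-t)A+tB$ for $t\in[0,1]$, and $\tau(x)=\min\{t:x\in A_t\}$ for $x\in B$. Then $x\in\partial A_{\tau(x)}$ for all $x\in B\setminus A$, and*
$$
P(B)-P(A)=\int_{B\setminus A}H_{A_{\tau(x)}}(x)\,dx.\tag{5}
$$
*If (K2) holds, $B$ is admissible, and $H_A+\varphi\le-\beta$ on $\partial A$ for some $\beta\ge0$, then*
$$
J(B)\le J(A)-\frac\beta2\,\big(|A_{1/2}|-|A|\big).\tag{6}
$$

*Proof.* The bodies $A_t$ increase with $t$, and $\{\tau\le t\}=A_t$. If $t>0$ and $x\in\operatorname{int}A_t$, then $x\in(1-\sigma)A+\sigma A_t=A_{\sigma t}$ for some $\sigma<1$. Therefore $\{\tau=t\}\subset\partial A_t$ for $t>0$. In particular, these level sets are null. By the symmetry of $K_j$,
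$$
I_j(B,B)-I_j(A,A)=2\int_{B\setminus A}\int_{\{\tau\le\tau(x)\}}K_j(y-x)\,dy\,dx .
$$
This proves (5) for $K_j$. Monotone convergence gives (5) for $K$.

For a.e. $x\in B\setminus A$ we have $t:=\tau(x)\in(0,1)$. Write $x=(1-t)x_0+tx_1$ with $x_0\in A$ and $x_1\in B$. Since $x\in\partial A_t$, we have $x_0\in\partial A$ and $x_1\in\partial B$. By (4) and the convexity of $\varphi$,
$$
H_{A_t}(x)+\varphi(x)\le(1-t)(H_A+\varphi)(x_0)+t(H_B+\varphi)(x_1)\le-(1-t)\beta .
$$
Integrating over $B\setminus A$ and using (5) gives (6). ∎

## 4. Minimizers with a convex potential

**Proposition 5.** *Assume (K1)–(K3). There is a convex integrable function $v:\operatorname{int}C\to\mathbb R$ with the following properties.*

(a) *$\int_Uv\,dx\le J(U)$ for every measurable $U\subset C$.*

(b) *Equality holds for $U=\{v<t\}$ and for $U=\{v\le t\}$, for every $t\in\mathbb R$.*

(c) *Every $U$ for which equality holds is convex up to a null set.*

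*Proof.* Let $X$ be the set of bounded lower semicontinuous functions on $C$. We extend them by $+\infty$ outside $C$. The extensions are lower semicontinuous on $\mathbb R^n$.

**Step 1: a regularized equation.** Fix $j$. Call $\psi\in X$ a *supersolution* if $\psi\ge\varphi+L_j\psi$ on $C$. We construct $v_j\in X$ that lies below every supersolution and satisfies
$$
v_j=\varphi+L_jv_j\quad\text{on }C.\tag{7}
$$

For $u\in X$, $x\in C$ and $t\in\mathbb R$, put
$$
Q_u(x,t)=\varphi(x)+\int a_j\Big(\frac{u(x+z)-t}{|z|}\Big)K_j(z)\,dz .
$$
We have $|Q_u|\le R:=m_j+\max_C|\varphi|$. The function $Q_u$ is continuous and non-increasing in $t$, and non-decreasing in $u$. By Fatou's lemma it is lower semicontinuous in $x$.

Let $Tu(x)\in[-R,R]$ be the unique $t$ with $Q_u(x,t)=t$. Then $Tu(x)>t$ if and only if $Q_u(x,t)>t$. So $T$ maps $X$ to $X$ and preserves order.

The iterates $u_0=-R$, $u_{i+1}=Tu_i$ increase to a function $v_j\in X$. It satisfies (7) by dominated convergence. Any supersolution $\psi$ satisfies $\psi\ge-R$ and $T\psi\le\psi$. By induction $\psi\ge u_i$ for all $i$, so $\psi\ge v_j$.

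**Step 2: $v_j$ is convex.** Let $\psi\le v_j$ be the convex envelope of $v_j$. By Carathéodory's theorem, compactness and lower semicontinuity, $\psi\in X$, and each $x\in C$ has a representation
$$
x=\sum\lambda_ix_i,\qquad\psi(x)=\sum\lambda_iv_j(x_i),
$$
with $x_i\in C$, $\lambda_i>0$ and $\sum\lambda_i=1$. Since $\psi(x)\le\sum\lambda_i\psi(x_i)$, we must have $\psi(x_i)=v_j(x_i)$ for every $i$. Hence $L_j\psi(x_i)\le L_jv_j(x_i)$. Lemma 2, with all $\psi_i=\psi$, now gives
$$
\varphi(x)+L_j\psi(x)\le\sum\lambda_i\big(\varphi(x_i)+L_jv_j(x_i)\big)=\sum\lambda_iv_j(x_i)=\psi(x).
$$
So $\psi$ is a supersolution. By Step 1, $\psi\ge v_j$, and therefore $v_j=\psi$.

**Step 3: the limit, and proof of (a) and (b).** For $x\in C$ and $y\ne x$, put
$$
\xi_j(x,y)=a_j\Big(\frac{v_j(y)-v_j(x)}{|y-x|}\Big).
$$
This function is antisymmetric on $C\times C$ and equals $1$ for $y\notin C$. Integrating (7) over $U\subset C$ gives
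$$
\int_U(v_j-\varphi)\,dx=\int_U\int_{U^c}\xi_j(x,y)K_j(y-x)\,dy\,dx\le P(U).\tag{8}
$$

Since $v_j$ is convex and $a_j$ is odd and non-decreasing, $\xi_j(x,x+z)+\xi_j(x,x-z)\ge0$. Hence $v_j-\varphi=L_jv_j\ge0$. By (8) with $U=C$, the sequence $(v_j)$ is bounded in $L^1(C)$. An $L^1$-bounded sequence of convex functions is locally uniformly bounded and locally uniformly Lipschitz. So a subsequence converges locally uniformly in $\operatorname{int}C$ to a convex function $v$.

Let $C_\sigma$ be the image of $C$ under the homothety of ratio $\sigma<1$ about a fixed interior point. By (8) and (2),
$$
\sup_j\int_{C\setminus C_\sigma}|v_j-\varphi|\,dx\le P(C\setminus C_\sigma)\to0\qquad\text{as }\sigma\to1 .
$$
Thus $v_j\to v$ in $L^1(C)$, and (a) follows from (8).

Let $U$ be one of the sets in (b). It is convex, so $P(U)<\infty$. If $x\in U$ and $y\in(\operatorname{int}C)\setminus U$, then $v(y)>v(x)$, so $\xi_j(x,y)=1$ for large $j$. Hence $\xi_j\to1$ a.e. on $U\times U^c$. Dominated convergence in (8) proves (b).

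**Step 4: proof of (c).** Suppose $|U|>0$ and $\int_Uv=J(U)$. Then $P(U)<\infty$. By (8), the non-negative functions $K(y-x)-\xi_j(x,y)K_j(y-x)$ tend to $0$ in $L^1(U\times U^c)$. Pass to a subsequence along which they tend to $0$ a.e. By (K3), there is a null set $Z\subset\mathbb R^{2n}$ such that, for $(p,p')\notin Z$,
$$
p\in U,\quad p'\in C\setminus U,\quad|p-p'|<r_0\quad\Longrightarrow\quad v_j(p')>v_j(p)\ \text{ for all large }j.\tag{9}
$$

For $x,y\in U$ and $N\in\mathbb N$, put $p_i=x+\frac i{2N}(y-x)\in C$ for $0\le i\le2N$. Each linear map $(x,y)\mapsto(p_i,p_{i+1})$ is invertible. So for a.e. $(x,y)$, none of the pairs $(p_i,p_{i+1})$ and $(p_{i+1},p_i)$ belongs to $Z$, for any $N$ and $i$.

Fix such a pair $(x,y)\in U\times U$, and choose $N$ with $|y-x|<2Nr_0$. Suppose the midpoint $p_N$ is not in $U$. Then there are indices $i<N\le k$ with
$$
p_i\in U,\qquad p_{i+1}\notin U,\qquad p_k\notin U,\qquad p_{k+1}\in U .
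$$
By (9), for large $j$,
$$
v_j(p_{i+1})-v_j(p_i)>0>v_j(p_{k+1})-v_j(p_k).
$$
This contradicts the convexity of $v_j$. Therefore $(x+y)/2\in U$ for a.e. $(x,y)\in U\times U$.

It follows that the open set $O=\{p:(\chi_U*\chi_U)(2p)>0\}$ satisfies $|O\setminus U|=0$. So every point of $O$ is a density point of $U$. Conversely, the midpoint of any two density points of $U$, possibly equal, lies in $O$. Hence $O$ is exactly the set of density points of $U$. It is open and midpoint convex, and therefore convex. ∎

**Theorem 6.** *Assume (K1)–(K3). Then $J$ attains its minimum among subsets of $C$, and it has at most one minimizer of positive measure. If such a minimizer exists, it is an admissible convex body, and it contains every admissible convex body.*

*Proof.* By Proposition 5, for every $U\subset C$,
$$
J(U)\ge\int_Uv\,dx\ge\int_{\{v<0\}}v\,dx=J(\{v<0\})=J(\{v\le0\}).
$$
So $\{v<0\}$ and $\{v\le0\}$ are minimizers, and every minimizer lies between them up to null sets. Every minimizer gives equality in Proposition 5(a). Hence every minimizer of positive measure is a convex body, and it is admissible by Lemma 3. Note that $\min J\le J(\emptyset)=0$.

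**Uniqueness when $\min J<0$.** Here $\{v<0\}$ is non-empty. Since $v$ is convex, $\{v=0\}$ lies in the boundary of this convex set, and so it is null. The minimizer is therefore unique.

**Uniqueness when $\min J=0$.** Suppose there is a minimizer of positive measure. Let $F$ be the largest minimizer, namely the closure of $\{v\le0\}$.

Every minimizer satisfies $P(U)\le|U|\max_C|\varphi|$. By (3), the volumes of the non-null minimizers are bounded away from zero. By compactness of convex bodies and lower semicontinuity, there is a non-null minimizer $A\subset F$ of least volume. It suffices to show that $A=F$.

The function $\operatorname{dist}(\cdot,\partial A)$ is concave on $A$. Choose $c>0$ so small that the convex function
$$
\eta=c-\operatorname{dist}(\cdot,\partial A)
$$
satisfies $\int_A\eta<0$. For $\delta>0$, minimize $J(U)+\delta\int_U\eta$ among subsets of $A$. The value at $U=A$ is negative. By the case already proved, applied to the body $A$ and the potential $\varphi+\delta\eta$, the minimizer is a convex body $V_\delta\subset A$ with
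$$
H_{V_\delta}+\varphi\le-\delta\eta\quad\text{on }\partial V_\delta.\tag{10}
$$
Comparison with $A$ gives
$$
0\le J(V_\delta)\le\delta\int_{A\setminus V_\delta}\eta\,dx.\tag{11}
$$

Along a sequence $\delta\to0$, the bodies $V_\delta$ converge to a compact convex set $V\subset A$. By (11), $J(V)\le0$ and $\int_V\eta\le\int_A\eta<0$. So $V$ is a non-null minimizer of $J$. By the choice of $A$, we get $V=A$.

Now (11) gives $J(V_\delta)=o(\delta)$. Also, for small $\delta$ in the sequence, $\partial V_\delta$ lies within distance $c/2$ of $\partial A$, so $\eta\ge c/2$ on $\partial V_\delta$. By (10), we may apply (6) to $V_\delta\subset F$ with $\beta=\delta c/2$. This yields
$$
0=J(F)\le o(\delta)-\frac{\delta c}4\Big(\Big|\frac{V_\delta+F}2\Big|-|V_\delta|\Big).
$$
Divide by $\delta$ and pass to the limit to obtain $|(A+F)/2|\le|A|$. Since $A\subset(A+F)/2$, these two convex bodies coincide. Comparing support functions gives $A=F$.

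**Maximality.** Let $U$ be the non-null minimizer and let $A'$ be admissible. Put $B=\operatorname{conv}(U\cup A')$. Each extreme point of $B$ lies in $\partial U$ or in $\partial A'$. Curvature at a common boundary point does not increase when the body is enlarged. So $H_B+\varphi\le0$ at the extreme points of $B$, and $B$ is admissible by Lemma 3(b). By (6) with $\beta=0$, we have $J(B)\le J(U)$. Uniqueness gives $B=U$, so $A'\subset U$. ∎

## 5. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** If $G(U)<\infty$, then $|U|<\infty$, and Lemma 1 gives
$$
G(U\cap C)\le G(U)-\Lambda\nu(U\setminus C).
$$
For $U\subset C$ we have $G(U)=\Lambda\nu(C)+J_\Lambda(U)$, where
$$
J_\Lambda(U)=P(U)-\Lambda\nu(U).
$$
So the minimizers of $G$ are exactly the minimizers of $J_\Lambda$ among subsets of $C$. Theorem 6 applies with the convex potential $\varphi=-\Lambda w$.

If $\Lambda<h$, then $J_\Lambda>0$ on non-null sets, so $\emptyset$ is the only minimizer.

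If $\Lambda>h$, then $\min J_\Lambda<0$, so there is a unique minimizer $U_\Lambda$, and it is a convex body.

Let $\Lambda\downarrow h$. Since $P(U_\Lambda)<\Lambda\nu(U_\Lambda)$, the volumes $|U_\Lambda|$ stay away from zero by (3). A subsequence converges to a convex body $U_h$ with $P(U_h)\le h\,\nu(U_h)$. Thus $U_h$ is a Cheeger set. By (2), $P(U_h)>0$, so $h>0$. The Cheeger sets are exactly the non-null minimizers of $J_h$, so $U_h$ is the only one.

This proves (1). Statement (2) follows from the reduction to sets and the maximality assertion of Theorem 6.

For (3), suppose first that $C$ minimizes $J_\Lambda$. Then $J_\Lambda(C)\le0$ and $C$ is admissible. These two conditions are the stated inequality. Conversely, that inequality implies that $\Lambda\ge h$ and that $C$ is admissible. Hence $U_\Lambda=C$ by (2).

Finally, $C$ is calibrable if and only if it minimizes $J_\Lambda$ for $\Lambda=P(C)/\nu(C)$. So (4) follows from (3). ∎

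**Proof of Corollary C.** Let $v$ be the function of Proposition 5 for $\varphi=0$. Part (a) of that proposition gives $h\ge\inf v$. Part (b), applied to $\{v<t\}$ with $t>\inf v$, gives $h\le t$. Thus $h=\inf v$. Parts (a) and (b) also show that $\{v\le\Lambda\}$ is the largest minimizer of $J_\Lambda$. So $U_\Lambda=\{v\le\Lambda\}$ up to a null set, for $\Lambda\ge h$.

(1) The level sets of $v$ above $\inf v$ are null. Therefore $\Lambda\mapsto|U_\Lambda|$ is continuous on $[h,\infty)$, and it tends to $|C|$. Given $m\in[|U_h|,|C|)$, choose $\Lambda$ with $|U_\Lambda|=m$. Any $U\subset C$ with $|U|=m$ and $P(U)\le P(U_\Lambda)$ minimizes $J_\Lambda$, and so equals $U_\Lambda$. The case $m=|C|$ is trivial.

(2) Let $C_t=(1-t)C_0+tC_1$. Let $v_j^0,v_j^1,v_j^t$ be the convex solutions of (7) constructed on $C_0,C_1,C_t$ with $\varphi=0$. For $x\in C_t$, put
$$
\psi(x)=\min\{(1-t)v^0_j(x_0)+t\,v^1_j(x_1):\ x_i\in C_i,\ (1-t)x_0+tx_1=x\}.
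$$
This function is bounded, convex and lower semicontinuous on $C_t$. Lemma 2 and (7) give $L_j\psi\le\psi$. By Step 1 of Proposition 5, $v^t_j\le\psi$. Passing to the limit along a common subsequence, we get
$$
v^t((1-t)x_0+tx_1)\le(1-t)v^0(x_0)+t\,v^1(x_1)\qquad\text{for }x_i\in\operatorname{int}C_i .
$$
Taking infima proves the first inequality.

In the homogeneous case, $h(rC)=r^{-s}h(C)$. Put $\ell_i=h(C_i)^{-1/s}$, so that $h(C_i/\ell_i)=1$. The first inequality, applied to these bodies with $t=\ell_1/(\ell_0+\ell_1)$, gives $h\big((C_0+C_1)/(\ell_0+\ell_1)\big)\le1$. This is the second inequality. ∎

## 6. Proof of Theorem B

**Part 1.** One of $E$ and $E^c$ is bounded, so $P(E)<\infty$ by (2). We show that there is $\Lambda_0$ such that
$$
P(E)\le P(U)+\Lambda_0|U\triangle E|\qquad\text{whenever }|U\triangle E|<\infty.\tag{12}
$$
Then $E$ is the unique minimizer of $G$ as soon as $\Lambda\operatorname{ess\,inf}w>\Lambda_0$, which proves the claim.

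Patching local defining functions gives $d\in C^{1,\alpha}(\mathbb R^n)$ with $E=\{d<0\}$ and $\nabla d\ne0$ on $\partial E$. Choose $r\in(0,1)$ such that $|\nabla d|$ is bounded away from zero within distance $2r$ of $\partial E$. Let $\zeta:\mathbb R^n\to[0,1]$ be Lipschitz, equal to $1$ within distance $r$ of $\partial E$, and equal to $0$ at distance at least $2r$. Put
$$
\xi(x,y)=\begin{cases}\zeta(x)\zeta(y)\operatorname{sgn}(d(y)-d(x)),&|x-y|<r,\\ \chi_E(x)-\chi_E(y),&|x-y|\ge r.\end{cases}
$$
Then $\xi$ is antisymmetric, $|\xi|\le1$, and $\xi=1$ on $E\times E^c$.

Let $S(x,z)=|\xi(x,x+z)+\xi(x,x-z)|\le2$. We estimate $S$ for $|z|<r$. It vanishes there if $\zeta(x)=0$, so assume $\zeta(x)\ne0$. For a constant $M$ independent of $x$,
$$
|d(x\pm z)-d(x)\mp\nabla d(x)\cdot z|\le M|z|^{1+\alpha}.
$$
If $|\nabla d(x)\cdot z|>M|z|^{1+\alpha}$, the two differences $d(x\pm z)-d(x)$ have opposite signs. In that case $S(x,z)\le2\operatorname{Lip}(\zeta)|z|$. The remaining $z$ occupy a fraction $O(\rho^\alpha)$ of each sphere $\{|z|=\rho\}$, uniformly in $x$. Since $\bar K$ is radial, it follows that
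$$
\Lambda_0:=\sup_x\frac12\int S(x,z)K(z)\,dz\le c_E\int(1\wedge|z|^\alpha)\bar K(z)\,dz<\infty .
$$

Let $K^\varepsilon=K\chi_{\{|z|>\varepsilon\}}\in L^1$, and let $P^\varepsilon$ be its perimeter. Since $K$ is even, the function $g_\varepsilon(x)=\int\xi(x,y)K^\varepsilon(y-x)\,dy$ satisfies $|g_\varepsilon|\le\Lambda_0$. With $f=\chi_U-\chi_E\in L^1$, we have
$$
|\chi_U(x)-\chi_U(y)|\ge\xi(x,y)\big(\chi_U(x)-\chi_U(y)\big)=|\chi_E(x)-\chi_E(y)|+\xi(x,y)\big(f(x)-f(y)\big).
$$
Integrating against $\frac12K^\varepsilon(y-x)$ gives
$$
P^\varepsilon(U)\ge P^\varepsilon(E)+\int fg_\varepsilon\,dx\ge P^\varepsilon(E)-\Lambda_0|U\triangle E| .
$$
Letting $\varepsilon\to0$ proves (12).

**Part 2.** Let $E=\{(x',x_n):|x'|^{1+\alpha}+x_n^2\le1\}$. This is a convex body of class $C^{1,\alpha}$, and $e_n$ is an extreme point of it.

If $2|z_n|<|z'|^{1+\alpha}$, then both points $e_n\pm z$ lie outside $E$. Such $z$ occupy a fraction at least $c\rho^\alpha$ of the sphere $\{|z|=\rho\}$, for $\rho\le1$. Hence $H_E(e_n)=\infty$.

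If $\chi_E$ were a solution, then $P(E)\le P(A')+\Lambda\|w\|_\infty|E\setminus A'|$ for all $A'\subset E$. Lemma 3(a) uses only (K1). Applied with $\varphi=-\Lambda\|w\|_\infty$, it would give $H_E(e_n)<\infty$, a contradiction. ∎

## 7. Sharpness of the assumptions of Theorem A

**Proposition 7.** *Let $n\ge2$ and $C=\overline{B_2}$. In each of the following settings there is an example in which $h<1$ and $\chi_{B_r}$ is a solution for $\Lambda=1$ for every $r\in[1,2]$.*

(a) *The exponent $q\in[0,n-1)$ is arbitrary. The weight is continuous and concave on $C$. The kernel is positive, radial and doubling, it satisfies (K1) and (K3), and $|z|^qK(z)$ is radially non-increasing.*

(b) *The kernel is $|z|^{-n-s}$, and the weight is not concave.*

*Proof.* In both cases $K$ and $w(x)=W(|x|)$ will be radial and non-increasing. For such a kernel, balls minimize $P$ among sets of given volume [BS, Theorem 2.19]. Centered balls also maximize $\nu$ among sets of given volume. So it suffices to minimize $J_1=P-\nu$ among the balls $B_r$ with $0\le r\le2$.

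Let $g(r)>0$ be the curvature of the ball of radius $r$. Applying (5) to concentric balls and letting the inner radius tend to zero, we get
$$
J_1(B_r)=\int_{B_r}(g-W)(|x|)\,dx .
$$
We take $W=g$ on $[1,2]$ and $W=g(2)$ on $(2,\infty)$. On $(0,1)$ we will arrange that $g-W$ is first positive and then negative, and that $J_1(B_1)<0$. Then the minimum of $J_1$ is negative, so $h<1$, and it is attained at every $r\in[1,2]$.

For (b), we have $g(r)=cr^{-s}$. It suffices to let $W$ be a large constant on $[0,1)$.

For (a), take
$$
K(z)=|z|^{-q}\min\big\{1,(4/|z|)^{n+\frac12-q}\big\}+\varepsilon|z|^{-n-\frac12}.
$$
This kernel has the listed properties. By scaling, for $0<r\le2$,
$$
g(r)=c_0-c_1r^{n-q}+\varepsilon c_2r^{-1/2},
$$
with positive constants independent of $\varepsilon$. The function $g$ is decreasing. Since $n-q>1$, it is strictly convex on $(0,r_\varepsilon)$ and strictly concave on $(r_\varepsilon,2]$ for small $\varepsilon$, where $r_\varepsilon\to0$ as $\varepsilon\to0$.

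Assume $r_\varepsilon<1$, and let $W$ on $[0,1]$ be the tangent line to $g$ at $1$. Then $W$ is positive, decreasing and concave on $[0,2]$, so $w$ is concave on $C$.

The function $g-W$ is negative on $[r_\varepsilon,1)$, is convex on $(0,r_\varepsilon]$, and tends to $+\infty$ at $0$. So it changes sign exactly once in $(0,1)$. Finally, $\int_{B_1}(g-W)(|x|)\,dx$ is an affine function of $\varepsilon$. It is negative at $\varepsilon=0$, by the strict concavity of $c_0-c_1r^{n-q}$. Hence $J_1(B_1)<0$ for small $\varepsilon$. ∎
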